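# Hypergeometric functions and Hilbert's thirteenth problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many variables are needed to build a hypergeometric function, regarded as a function of its arguments and parameters together, by superposition of analytic or smooth functions. If $A$ is a connected $d\times n$ matrix with distinct columns, then every nonzero $A$-hypergeometric function needs exactly $n$. Thus the torus action removes $d$ of its $n+d$ variables, and no superposition removes more. In particular, the Bessel function $J_a(z)$ is not a superposition of functions of one variable and addition, and ${}_2F_1(a,b;c;z)$ is not a superposition of functions of three variables. The lower bound persists when all algebraic and holonomic functions, in any number of variables, are admitted.

---

In his thirteenth problem, Hilbert asked whether a given function can be assembled from functions of fewer variables [Hi]. For continuous functions this is always possible, by the theorem of Kolmogorov and Arnold. For analytic or smooth functions it usually is not, but the question is hard to decide for any particular function; see [Vi]. Consider, for instance,
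$$
J_a(z)=\sum_{k\ge0}\frac{(-1)^k\,(z/2)^{2k+a}}{k!\,\Gamma(k+a+1)} .
$$
Each term is built from functions of one variable and addition. Is the sum?

The classical obstruction comes from counting derivatives. A superposition of functions of $k$ variables has only $O(r^k)$ algebraically independent derivatives of order at most $r$. Ostrowski proved that $\sum_j z^j/j^s$ satisfies no algebraic partial differential equation, and so is not a superposition of analytic functions of one variable and algebraic functions of several [Os]. This method gives nothing for $J_a(z)$, because of Bessel's equation.

Within Beloshapka's theory of analytic complexity [Be1], Stepanova showed that some solutions of the heat equation are not superpositions of functions of one variable and addition [St]. Beloshapka treats constant coefficient systems by combining her construction with Baire category [Be3], and Randriambololona obtains a related existence theorem by a diagonal argument [Ra]. For hypergeometric functions, Sadykov [Sa] and Beloshapka [Be2] analyze cases of finite complexity. None of these results decides the question for $J_a(z)$.

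The purpose of this article is to decide it for the hypergeometric functions of Gelfand, Kapranov and Zelevinsky [GKZ]. Given a $d\times n$ integer matrix $A=(a_{ij})$, we call $\varphi(x,\beta)$ an *$A$-hypergeometric function* if
$$
\partial_x^{\,p}\varphi=\partial_x^{\,q}\varphi\quad(p,q\in\mathbb N^n,\ Ap=Aq),\qquad 
\sum_{j=1}^n a_{ij}\,x_j\partial_{x_j}\varphi=\beta_i\varphi\quad(1\le i\le d). \tag{0.1}
$$
The parameters $\beta$ are variables here, so $\varphi$ has $n+d$ variables. The second group of equations says that $\varphi$ is homogeneous for a $d$-dimensional torus, and this reduces $\varphi$ to a function of $n$ variables. Counting derivatives cannot prove a lower bound greater than $d$. In Theorem 6.1 we show that the correct number is $n$.

In Part I, we prove a lower bound for solutions of linear differential equations with parameters, Theorem 3.2. Each function occurring in a superposition determines an ideal in a Lie algebra of derivations, and the intersection of these ideals annihilates the superposition. If the functions have too few variables, then the image of each ideal spans the simple part of the Galois Lie algebra. Taking commutators shows that the same holds for the intersection, which is a contradiction. The use of Kähler differentials goes back to Johnson [Jo] and Ax [Ax], and that of derivations respecting given functions to Wilkie; see [JKS]. Connection forms play a similar role in [BCFN].

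In Part II, we verify the hypotheses of Theorem 3.2 for (0.1), using the contiguity relations and the behavior of the system when $x$ and $\beta$ are large. No regularity, normality or pointedness assumption is needed. Corollary 6.2 applies the result to the classical series of Horn type.

### Outline for Part I

In §1 we define superpositions and introduce the derivations we use. The ideals attached to a superposition are constructed in §2, and §3 contains the lower bound.

### Outline for Part II

In §4 we present (0.1) as a connection. We compute its invariants in §5 and draw the conclusions in §6.

# Part I: Superpositions and differential Galois groups

## 1. Superpositions and derivations

Fix $n,d\ge1$, variables $y=(x_1,\dots,x_n,\beta_1,\dots,\beta_d)$, and a point $y_0\in\mathbb C^{n+d}$. Let $\mathcal O=\mathbb C[[y-y_0]]$, with fraction field $\mathcal F$.

### 1.1. Superpositions

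**Definition 1.1.** A formal power series $h$, in any number of variables, is *$d$-small* if its partial derivatives of order at most $r$ generate a field of transcendence degree $o(r^d)$ over $\mathbb C$.

Let $\mathcal S_k$ be the smallest subset of $\mathcal O$ that contains the coordinates and has the following property. If $g_1,\dots,g_q\in\mathcal S_k$ and $h$ is a power series centered at $g(y_0)$, then $h(g)\in\mathcal S_k$, provided that $q\le k$ or $h$ is $d$-small. The elements of $\mathcal S_k$ are the *$k$-superpositions*.

**Example 1.2.** Polynomial, algebraic, holonomic and Pfaffian functions are $d$-small, since their derivatives generate fields of finite transcendence degree. In particular, $\mathcal S_k$ is a ring. Solutions of a connection with fewer than $d$ parameters, in the sense of §3, are also $d$-small.

**Remark 1.3.** A superposition of holomorphic functions, or of $C^\infty$ functions of real variables, gives a superposition of their Taylor series. Our lower bounds therefore hold in both settings, on every open set.

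### 1.2. Derivations

**Convention 1.4.** Embed $\mathcal F$, with its $n+d$ partial derivatives, in a differentially closed field $\mathcal U$ [Kc]. Thus every differentially finitely generated $\mathcal U$-algebra that is a domain has a differential $\mathcal U$-homomorphism to $\mathcal U$. A *vector field* is a $\mathcal U$-linear combination of the $\partial_{y_i}$. Let $R=\mathcal U[\partial_y]$ be the ring of differential operators, and $R_r$ the space of operators of order at most $r$. Set
$$
\mathcal C=\{g\in\mathcal U\mid \partial_{x_1}g=\dots=\partial_{x_n}g=0\}.
$$
This is an algebraically closed differential subfield containing $\mathbb C(\beta)$.

**Lemma 1.5.** *The left $R$-module $\mathcal U$ is injective. For every nonzero element $w$ of a left $R$-module $Q$, some homomorphism $Q\to\mathcal U$ is nonzero on $w$.*

*Proof.* By Baer's criterion and a pushout, injectivity follows if every inclusion $\mathcal U\subseteq Q$ with $Q$ finitely generated splits. Let $\epsilon\in Q$ be the image of $1$. The algebra $\operatorname{Sym}_{\mathcal U}(Q)/(\epsilon-1)$ is a differentially finitely generated domain. A differential homomorphism from it to $\mathcal U$ gives a splitting.

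For the second claim, the algebra $\operatorname{Sym}_{\mathcal U}(Rw)[1/w]$ gives in the same way a homomorphism $Rw\to\mathcal U$ that is nonzero on $w$. It extends to $Q$ by injectivity. ∎

Let $M=\Omega_{\mathcal U/\mathcal C(x)}$ be the module of Kähler differentials. It is an $R$-module, with
$$\partial_{y_i}(f\,dg)=(\partial_{y_i}f)\,dg+f\,d(\partial_{y_i}g).$$
Let $\mathfrak D$ be the Lie algebra of derivations of $\mathcal U$ that vanish on $\mathcal C(x)$ and commute with all $\partial_{y_i}$. Then $\mathfrak D=\operatorname{Hom}_R(M,\mathcal U)$. If $M'\subseteq M$ is a submodule with annihilator $I\subseteq\mathfrak D$, then Lemma 1.5, applied to $M/M'$, gives
$$
M'=\{w\in M\mid \langle\delta,w\rangle=0\text{ for all }\delta\in I\}. \tag{1.1}
$$

## 2. Ideals attached to a superposition

In this section, we associate an ideal of $\mathfrak D$ to each of the two kinds of functions in Definition 1.1. We assume that $k<n+d$.

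**Notation 2.1.** Let $M_0$ be the submodule of all $w\in M$ with $\dim_{\mathcal U}R_rw=o(r^d)$, and let $I_0\subseteq\mathfrak D$ be its annihilator.

A *chart* is a tuple $v\in\mathcal U^{n+d}$ with nonzero Jacobian determinant. The vector fields $X_i$ defined by $X_i(v_l)=\delta_{il}$ commute. Set
$$
L_v=\bigcap_{i>k}\ker X_i,\qquad \eta_g=dg-\sum_{i\le k}X_i(g)\,dv_i\quad(g\in L_v).
$$
The field $L_v$ should be thought of as the field of all functions of $v_1,\dots,v_k$. Let $M_v$ be the $\mathcal U$-span of the $\eta_g$, and let $I_v\subseteq\mathfrak D$ be its annihilator.

**Lemma 2.2.** *The space $M_v$ is a submodule of $M$, and $X_i\eta_g=0$ for $i>k$. Both $I_v$ and $I_0$ are ideals of $\mathfrak D$.*

*Proof.* If $\partial$ is one of the $\partial_{y_l}$ and $g\in L_v$, then $\partial g=\sum_{i\le k}X_i(g)\,\partial v_i$. Substituting this in the definition of $\partial\eta_g$ gives
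$$
\partial\eta_g=\sum_{i\le k}(\partial v_i)\,\eta_{X_ig}. \tag{2.1}
$$
This proves the first sentence.

For $\delta\in\mathfrak D$, let $\delta^v=\delta-\sum_{i=1}^{n+d}\delta(v_i)X_i$. This is the unique derivation that kills $v$ and differs from $\delta$ by a vector field. The bracket of $\delta$ with a vector field is a vector field, so uniqueness shows that $\delta\mapsto\delta^v$ preserves brackets. Also, $[\delta^v,X_i]$ is a vector field that kills $v$, and so it is zero. Hence $\delta^v$ preserves $L_v$. Now $I_v$ is the kernel of the Lie homomorphism $\delta\mapsto\delta^v|_{L_v}$.

For $I_0$, let $\delta'\in\mathfrak D$ act on $M$ by the Lie derivative $\mathcal L$, which commutes with the $\partial_{y_l}$. If $w_1,\dots,w_s$ is a basis of $R_rw$, then $R_r\mathcal Lw$ lies in the span of the $w_i$ and the $\mathcal Lw_i$. Thus $\mathcal L M_0\subseteq M_0$. The identity
$$\langle[\delta',\delta],w\rangle=\delta'\langle\delta,w\rangle-\langle\delta,\mathcal Lw\rangle$$
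now shows that $I_0$ is an ideal. ∎

**Proposition 2.3.** *For every $\varphi\in\mathcal S_k$ there are finitely many charts $v^1,\dots,v^p$ such that $I_0\cap I_{v^1}\cap\dots\cap I_{v^p}$ annihilates $\varphi$.*

*Proof.* Elements of $\mathfrak D$ kill the coordinates. It therefore suffices to ensure that
$$
\delta\big(h(g)\big)=\sum_i(\partial_ih)(g)\,\delta g_i \tag{2.2}
$$
for each of the finitely many steps $g\mapsto h(g)$ that produce $\varphi$.

Suppose that $h$ has at most $k$ variables. Choose a maximal subfamily of $g$ with independent gradients, and append coordinates to obtain a chart $v$. Then $h(g)$ and all $g_i$ lie in $L_v$. Each $\delta\in I_v$ agrees on $L_v$ with a vector field, so (2.2) is the chain rule.

Suppose that $h$ is $d$-small. For a multi-index $\gamma$, write $h_\gamma=(\partial^\gamma h)(g)$ and $\eta_\gamma=dh_\gamma-\sum_ih_{\gamma+e_i}\,dg_i$. As in (2.1), we have $\partial\eta_\gamma=\sum_i(\partial g_i)\eta_{\gamma+e_i}$. Hence $R_r\eta_0$ lies in the span of the $dg_i$ and of the $dh_\gamma$ with $|\gamma|\le r$. Substitution does not increase transcendence degree, so this span has dimension $o(r^d)$. Thus $\eta_0\in M_0$, which gives (2.2) for $\delta\in I_0$. ∎

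**Remark 2.4.** Suppose that $g\in\mathcal O^q$ solves $q$ equations $H(y,g)=0$, where the $H_i$ are $k$-superpositions and $\det(\partial H/\partial g)(y,g)\ne0$. Applying (2.2) to the steps of $H$ gives $(\partial H/\partial g)\,\delta g=0$. Thus Proposition 2.3, and with it every lower bound below, also holds for functions defined implicitly in this way.

## 3. Connections with parameters

Let $K=\mathbb C(x,\beta)$, with algebraic closure $\overline K$. A *connection with $d$ parameters* is a $K$-vector space $V$ of finite dimension $N$ with an integrable connection $\nabla$ in the $x$-directions only. A *solution* of $V$ is an element $\lambda(m)$, where $m\in V$ and $\lambda\colon V\to\mathcal F$ is $K$-linear and horizontal. The *Galois group* of $V$ is its differential Galois group over $\overline{\mathbb C(\beta)}(x)$.

**Definition 3.1.** A derivation $X=\sum_iX_i\partial_{\beta_i}$ with coefficients in $\overline{\mathbb C(\beta)}$ is an *isomonodromic direction* if it lifts to an operator $\nabla_X$ on $V\otimes\overline K$ that satisfies the Leibniz rule and has scalar commutator with each $\nabla_{\partial_{x_j}}$.

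Let $s(V)$ be the largest dimension of a subspace $\Xi\subseteq\bigoplus_j\overline K\partial_{x_j}$ such that $\operatorname{End}(V)\otimes\overline K$ has a basis annihilated by $\nabla_\xi$ for all $\xi\in\Xi$.

The following is the main result of Part I.

**Theorem 3.2.** *Suppose that $N\ge2$, that the Galois group of $V$ contains $\mathrm{SL}_N$, and that $V$ has no nonzero isomonodromic direction. If a nonzero solution of $V$ is a $k$-superposition, then*
$$k\ \ge\ n+d-s(V).$$

The proof requires three lemmas, in which we keep these hypotheses. We may assume that $k<n+d$.

In a basis of $V$, horizontal maps $V\to\mathcal U$ are the vector solutions of a system $\partial_{x_j}Y=P_jY$ with $P_j\in\mathfrak{gl}_N(K)$. Lemma 1.5, applied to $R\otimes_{\mathcal U[\partial_x]}(\mathcal U\otimes V)$, provides a fundamental matrix $Y\in \mathrm{GL}_N(\mathcal U)$. Then $\mathcal C(x)(Y)$ is a Picard–Vessiot extension of $\mathcal C(x)$. Galois groups are compatible with extensions of algebraically closed constant fields, so the Lie algebra $\mathfrak g$ of its group contains $\mathfrak s=\mathfrak{sl}_N(\mathcal C)$. We refer to [PS] for Picard–Vessiot theory. Set
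$$
\omega=Y^{-1}dY,\qquad c(\delta)=\langle\delta,\omega\rangle=Y^{-1}\delta Y .
$$
The entries of $\omega$ are killed by all $\partial_{x_j}$. Hence $c$ takes values in $\mathfrak{gl}_N(\mathcal C)$. It is a Lie homomorphism because $\mathfrak D$ kills $\mathcal C$. Let $\bar c$ be the traceless part of $c$, and let $\omega_1,\dots,\omega_{N^2-1}$ be the coordinates of the traceless part of $\omega$.

We use the standard fact that elements killed by all $\partial_{x_j}$ are linearly independent over $\mathcal U$ as soon as they are so over $\mathcal C$.

**Lemma 3.3.** *The $\mathcal C$-span of $c(\mathfrak D)$ is $\mathfrak g$.*

*Proof.* Each $\delta\in\mathfrak D$ restricts to an infinitesimal automorphism of the Picard–Vessiot ring, so $c(\delta)\in\mathfrak g$. By (1.1), a $\mathcal C$-linear form vanishes on $c(\mathfrak D)$ exactly when it vanishes on $\omega$. The entries of $\omega$ span a space whose dimension is the transcendence degree of $\mathcal C(x)(Y)$ over $\mathcal C(x)$, and this equals $\dim\mathfrak g$. ∎

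The next lemma is a form of results of Cassidy [Ca] and Cassidy–Singer [CS]. We include a direct proof.

**Lemma 3.4.** *The elements $\partial_\beta^\gamma\omega_l$, for $\gamma\in\mathbb N^d$ and $1\le l\le N^2-1$, are linearly independent over $\mathcal U$.*

*Proof.* It suffices to prove independence over $\mathcal C$. Let $\varepsilon=(\varepsilon_1,\dots,\varepsilon_d)$, and let
$$\mathfrak h_r\subseteq\mathfrak s\otimes\mathcal C[\varepsilon]/(\varepsilon)^{r+1}$$
be the $\mathcal C$-span of the Taylor polynomials $\sum_{|\gamma|\le r}\partial_\beta^\gamma\bar c(\delta)\,\varepsilon^\gamma/\gamma!$. We must show that this inclusion is an equality. Since $\mathfrak h_r$ is a Lie subalgebra and $[\mathfrak s,\mathfrak s]=\mathfrak s$, it is enough to treat $r=1$.

By Lemma 3.3, the map $\mathfrak h_1\to\mathfrak s$ is onto. Its kernel is an $\mathfrak s$-module, and so it equals $\mathfrak s\otimes Q$ for a space $Q$ of linear forms in $\varepsilon$. Suppose that $\dim Q<d$. Then there are a nonzero $X\in\bigoplus_i\mathcal C\partial_{\beta_i}$ and a linear map $\Lambda\colon\mathfrak s\to\mathfrak s$ with $X\bar c(\delta)=\Lambda\bar c(\delta)$ for all $\delta$. The map $\Lambda$ is a derivation of $\mathfrak s$, so $\Lambda=[\,\cdot\,,\tau]$ for some $\tau\in\mathfrak s$. For $B=(XY-Y\tau)Y^{-1}$ we compute
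$$
\delta B=Y\big(Xc(\delta)-[c(\delta),\tau]\big)Y^{-1},\qquad \partial_{x_j}B=XP_j+[P_j,B].
$$
The first expression is scalar. By (1.1), the traceless part $B_0$ of $B$ satisfies $dB_0=0$, so it is algebraic over $\mathcal C(x)$. It satisfies the second equation modulo scalars.

Averaging over conjugates, we may assume that $B_0$ has entries in $\mathcal C(x)$. Now specialize the coefficients of $B_0$ and $X$ to $\overline{\mathbb C(\beta)}$, keeping $X$ and the denominators nonzero. The resulting matrix defines an operator $\nabla_X$ as in Definition 3.1, a contradiction. ∎

**Lemma 3.5.** *If all $\omega_l$ lie in $M_v$ for some chart $v$, then $k\ge n+d-s(V)$.*

*Proof.* Let $\xi=X_i$ with $i>k$. By Lemma 2.2, the elements $\xi^r\omega_1$ span a finite-dimensional space. On the other hand,
$$
\xi^r\omega_1=\sum_{|\gamma|=r}\frac{r!}{\gamma!}\,\xi(\beta)^\gamma\,\partial_\beta^\gamma\omega_1+(\text{terms with }|\gamma|<r).
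$$
Lemma 3.4 forces $\xi(\beta)=0$. Hence the $X_i$ with $i>k$ involve only the $\partial_{x_j}$. Writing $L=L_v$, we conclude that $\mathcal C\subseteq L$, and that the transcendence degree $s'$ of $L(x)$ over $L$ is at least $n+d-k$.

Let $\zeta$ be any derivation of $\mathcal U$ over $L$. Then $\zeta-\sum_j\zeta(x_j)\partial_{x_j}$ kills $\mathcal C(x)$ and agrees on $L$ with a vector field. As a linear form on $M$, it therefore kills $M_v$, and so it multiplies $Y$ by a scalar. It follows that the $N^2$ matrices $Z=YE_{ab}Y^{-1}$, where the $E_{ab}$ are the matrix units, satisfy
$$
\zeta(Z)=\sum_j\zeta(x_j)\,[P_j,Z]. \tag{3.1}
$$
In particular, they are algebraic over $L(x)$.

Choose a transcendence basis $x'\subseteq x$ of $L(x)/L$. Choose a finitely generated extension $L_1\subseteq L$ of $\mathbb C(\beta)$ such that $x$ and all $Z$ are algebraic over $L_1(x')$. Every $L_1$-derivation of $F=L_1(x,Z)$ extends to an $L$-derivation of $\mathcal U$, and so satisfies (3.1).

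Let $\pi\colon W\to S$ be a model of $F/L_1$, and let $\rho\colon W\to\mathbb C^{n+d}$ be given by $(x,\beta)$. After shrinking, the varieties and both maps are smooth, $\ker d\pi\cap\ker d\rho=0$, and the matrices $Z$ are regular and independent everywhere. Fix $w\in W$. Choose a smooth subvariety $S'\subseteq S$ through $\pi(w)$ whose tangent space is complementary to $d\pi(\ker d_w\rho)$. Then $\pi^{-1}(S')$ is étale over $\mathbb C^{n+d}$ at $w$, so the function field of its component through $w$ embeds in $\overline K$. The vector fields tangent to the fibers of $\pi$ kill $\beta$, span a space of dimension $s'$, and satisfy (3.1). Therefore $s(V)\ge s'\ge n+d-k$. ∎

*Proof of Theorem 3.2.* Let $\varphi=\lambda(m)\ne0$ lie in $\mathcal S_k$, and suppose that $k<n+d-s(V)$. Call an ideal $I\subseteq\mathfrak D$ *large* if the $\mathcal C$-span of $c(I)$ contains $\mathfrak s$. This span is an ideal of $\mathfrak g$ by Lemma 3.3, so $I$ is large as soon as $\bar c(I)\ne0$.

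By Lemma 3.4, $\dim R_r\omega_1=\binom{r+d}{d}$, so $\omega_1\notin M_0$. By Lemma 3.5, no $M_v$ contains all the $\omega_l$. It follows from (1.1) that $I_0$ and all $I_v$ are large.

If $I$ and $I'$ are large, then so is $I\cap I'$, because it contains $[I,I']$ and $\mathfrak s$ is perfect. By Proposition 2.3, some large ideal $I$ annihilates $\varphi$.

The connection $V$ is irreducible, so $m$ generates it, and $I$ annihilates all of $\lambda(V)$. The vector solution corresponding to $\lambda$ is $Yc_0$ for some nonzero $c_0\in\mathcal C^N$. Thus $c(I)c_0=0$, and hence $\mathfrak s\,c_0=0$. This is impossible for $N\ge2$. ∎

# Part II: $A$-hypergeometric functions

## 4. The hypergeometric connection

In this section, we realize (0.1) as a connection with $d$ parameters and describe the critical points that govern it. The construction follows Kouchnirenko [Ko] and Adolphson [Ad].

**Convention 4.1.** From now on $n>d$, and the columns $a_1,\dots,a_n$ of $A$ are distinct and generate $\mathbb Z^d$. We assume that $A$ is *connected*: any two columns lie in a common minimal linearly dependent set. Write
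$$
\theta_j=x_j\partial_{x_j},\qquad u_j=x_jt^{a_j},\qquad b_i=\sum_ja_{ij}u_j ,
$$
where $t=(t_1,\dots,t_d)$. Let $\Delta=\operatorname{conv}(0,a_1,\dots,a_n)$. For $r\in\mathbb N$, let $S_r$ be the $\mathbb C(x)$-span of the $t^c$ with $c\in r\Delta\cap\mathbb Z^d$, and let $S=\bigcup_rS_r$.

### 4.1. Critical points

**Lemma 4.2.** *There are monomials $m_1,\dots,m_N\in S$ and integers $r_l\ge0$ such that, for each $r$, the products $b^\gamma m_l$ with $|\gamma|+r_l\le r$ form a basis of $S_r$. If the columns indexed by $\sigma$ form a basis of $\mathbb Q^d$, then the $m_l$ can be chosen to include $1$ and all $t^{a_j}$ with $j\notin\sigma$.*

*Proof.* The graded ring $\bigoplus_rS_rs^r$ is a normal semigroup ring of dimension $d+1$, and so it is Cohen–Macaulay [Ho]. We claim that $s,sb_1,\dots,sb_d$ is a system of parameters.

A common zero on the projective toric variety of $\Delta$ lies in the orbit of a face $\Gamma\not\ni0$. It gives a solution $t$ of $\sum_{a_j\in\Gamma}a_jx_jt^{a_j}=0$ in the torus. The tuples $(x_j)_{a_j\in\Gamma}$ that admit a solution are the torus translates of the linear relations among these $a_j$. Since $\Gamma$ lies in an affine hyperplane missing the origin, scaling a relation is itself a torus translation. These tuples therefore have positive codimension, which proves the claim.

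The graded ring is thus free over $\mathbb C(x)[s,sb]$, and any monomial basis of its quotient by $(s,sb)$ lifts to a basis. The elements $1$ and $st^{a_j}$, $j\notin\sigma$, are independent in that quotient, because $0,a_1,\dots,a_n$ are distinct. Now set $s=1$. ∎

Regard $E=\mathbb C(x,t)$ as an extension of $K$ via $\beta\mapsto b$. By Lemma 4.2, it has basis $m_1,\dots,m_N$, and $N\ge n-d+1\ge2$. Its embeddings in $\overline K$ are written $g\mapsto g^{(i)}$, for $1\le i\le N$.

The derivations of $K$ extend uniquely to $E$ and preserve all intermediate fields. Let $H=A\operatorname{diag}(u)A^{T}$. For $X\in\mathbb C^d$, write $\partial_X=\sum_iX_i\partial_{\beta_i}$. Differentiating $Au=\beta$ gives
$$
\partial_X\log t=H^{-1}X,\qquad \theta_j\log t=-u_jH^{-1}a_j,\qquad\text{hence}\qquad \partial_Xu_j=-\theta_j\langle X,\log t\rangle. \tag{4.1}
$$

**Lemma 4.3.** *Let $K'=\overline{\mathbb C(x)}(\beta)$.*

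1. *The ring $E\otimes_KK'$ is a field.*
2. *The $K$-linear relations among $1,u_1,\dots,u_n$ form a space of dimension $d$.*
3. *Each $\operatorname{Tr}_{E/K}(u_j)$ is a polynomial of degree at most one in $\beta$ over $\mathbb C(x)$.*
4. *We have $E=K(u_1)$. Hence the $u_1^{(i)}$ are distinct.*

*Proof.* The ring in (1) is $\overline{\mathbb C(x)}(t)$. For (2), the equation $Au=\beta$ gives $d$ relations, and Lemma 4.2 shows that there are no others. Item (3) holds because $u_jm_l\in S_{r_l+1}$, so that the coefficient of $m_l$ in $u_jm_l$ has degree at most one.

For (4), fix $j\ne1$ and let $q=a_1^TH^{-1}a_j$. By (4.1),
$$\partial_{a_j}\log u_1=q,\qquad \theta_j\log u_1=-qu_j.$$
Thus $u_j\in K(u_1)$, provided that $q$ is a nonzero function of the independent variables $u_1,\dots,u_n$.

By connectedness, there is a basis of columns indexed by a set $\sigma\ni1$ in which the coefficient $\mu$ of $a_1$ in $a_j$ is nonzero. Setting $u_l=0$ for $l\notin\sigma$ turns $q$ into $\mu/u_1\neq0$. Hence $K(u_1)$ contains all $t^{a_j}$, and so it equals $E$. ∎

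### 4.2. The connection and its contiguity relations

Make $S$ a module over $\mathbb C(x)[\beta]$ in a second way, by letting $\beta_i$ act as
$$D_i=b_i+t_i\partial_{t_i}.$$
The $D_i$ commute, and $t_i\partial_{t_i}$ preserves each $S_r$. By Lemma 4.2, this module is free with basis $m_1,\dots,m_N$. Set
$$V_A=S\otimes_{\mathbb C(x)[\beta]}K.$$
The operators $\nabla_j=\theta_j+u_j$ on $S$, where $\theta_j$ acts on coefficients, commute with each other and with the $D_i$. They make $V_A$ a connection with $d$ parameters.

Multiplication by $t^{a_j}$ induces a bijection $T_j\colon V_A\to V_A$. It commutes with $\nabla$ and is semilinear for the shift $\beta\mapsto\beta-a_j$. These are the contiguity relations.

**Proposition 4.4.** *Every $A$-hypergeometric function $\varphi\in\mathcal O$ is a solution of $V_A$.*

*Proof.* Let $S_A=\mathbb C(x)[t^{a_1},\dots,t^{a_n}]$, which is a submodule of $S$. The ring $S$ is the normalization of $S_A$, so $t^cS\subseteq S_A$ for some $c$. Hence $S_A$ also has rank $N$, and $S_A\otimes K=V_A$.

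By (0.1), the $\mathbb C(x)$-linear map $\lambda\colon S_A\to\mathcal F$ with $\lambda(t^{Ap})=\partial_x^{\,p}\varphi$ is well defined. It is horizontal, and
$$
\lambda(D_it^{Ap})=\Big(\sum_ja_{ij}\theta_j+(Ap)_i\Big)\partial_x^{\,p}\varphi=\beta_i\,\partial_x^{\,p}\varphi .
$$
So $\lambda$ extends to $V_A$, and $\varphi=\lambda(1)$. ∎

## 5. Large parameters

We now compute the invariants of $V_A$ that occur in Theorem 3.2. For $n=d+1$, the first item below belongs to the theory of one-variable hypergeometric equations; compare [BH, Ka2].

**Theorem 5.1.** *Under Convention 4.1, the following statements hold.*

1. *The Galois group of $V_A$ contains $\mathrm{SL}_N$.*
2. *The connection $V_A$ has no nonzero isomonodromic direction.*
3. *We have $s(V_A)\le d$.*

**Notation 5.2.** Let $\mathcal P=\bigcup_q\overline K((\hbar^{1/q}))$ be the field of Puiseux series. Extend the substitution $(x,\beta)\mapsto(x/\hbar,\beta/\hbar)$ to an embedding $\iota\colon\overline K\to\mathcal P$. Under $\iota$, the operators $\theta_j$ and $\partial_X$ become $\theta_j$ and $\hbar\partial_X$, acting on coefficients. The shift of $K$ by $a_j$ becomes the Taylor shift by $\hbar a_j$, which preserves leading terms. Elements of $\iota(K')$ have coefficients in $K'$. We repeatedly use that
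$$
\operatorname{ord}_\hbar(\theta_jg/g)\ge0\qquad\text{for all }0\ne g\in\mathcal P. \tag{5.1}
$$

The next lemma is an instance of the classical formal splitting of singularly perturbed systems [Wa].

**Lemma 5.3.** *The space $V_A\otimes_\iota\mathcal P$ has a basis $e_1,\dots,e_N$ such that*
$$
\nabla_je_i=\lambda_{ji}e_i,\quad \lambda_{ji}=\hbar^{-1}u_j^{(i)}+O(1),\qquad T_1e_i=\big(u_1^{(i)}/x_1+O(\hbar)\big)e_i .
$$
*In the basis $m_l$, the $e_i$ are regular at $\hbar=0$, and their values there span the minimal ideals of $E\otimes_K\overline K$.*

*Proof.* The substitution $x\mapsto x/\hbar$ turns $\hbar D_i$ into $D_i^\hbar=b_i+\hbar\,t_i\partial_{t_i}$. By Lemma 4.2, the elements $(D^\hbar)^\gamma m_l$ form a basis of $S[\hbar]$ over $\mathbb C(x)[\hbar]$. Hence, after applying $\iota$, the matrices of $T_j$ and $\hbar\nabla_j$ are polynomial in $\hbar$. At $\hbar=0$ they are the matrices of multiplication by $t^{a_j}$ and $u_j$ on $E$. Diagonalize the latter over $\overline K$.

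By Lemma 4.3(4), the leading matrix $U$ of $\hbar\nabla_1$ has distinct eigenvalues. A change of basis $1+\hbar^rG$ alters the coefficient of $\hbar^r$ by $[U,G]$ and leaves the lower coefficients unchanged. Successive such changes make the matrix of $\nabla_1$ diagonal.

The operators $\nabla_j$ and $T_1$ commute with $\nabla_1$. So an off-diagonal entry $g$ of one of their matrices satisfies $\theta_1g=fg$, where $f$ has leading term $\hbar^{-1}(u_1^{(i)}-u_1^{(l)})$ with $i\ne l$. By (5.1), $g=0$. ∎

**Proposition 5.4.** *The connection $V_A\otimes\overline K$ is irreducible.*

*Proof.* By (5.1), the lines $\mathcal Pe_i$ are pairwise nonisomorphic connections. Every subconnection of $V_A\otimes\mathcal P$ is therefore spanned by some of the $e_i$. In particular, $V_A\otimes\overline K$ has only finitely many subconnections. The ratios of their Plücker coordinates generate a finite Galois extension $K''$ of $K'$.

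Extend the shifts to automorphisms of $\overline K$ fixing $\overline{\mathbb C(x)}$. Then the $T_j$ permute the subconnections, so the shifts preserve $K''$. The branch divisor of $K''/K'$, in affine $d$-space over $\overline{\mathbb C(x)}$, is thus invariant under $\mathbb Z^d$. Hence it is empty. By purity of the branch locus and simple connectedness of affine space, $K''=K'$.

Each subconnection is now defined over $K'$, and so is its limit at $\hbar=0$. By Lemma 5.3, this limit is an ideal of $E\otimes\overline K$. By Lemma 4.3(1), it is zero or everything. ∎

*Proof of Theorem 5.1.* For (1), the Lie algebra of the Galois group corresponds to a horizontal Lie subalgebra $\mathfrak a$ of the endomorphisms of $V_A$ [Ka1]. Being canonical, $\mathfrak a$ is defined over $K$ and is stable under conjugation by $T_1$. By Proposition 5.4, the identity component of the Galois group is irreducible. Hence $\mathfrak a$ acts absolutely irreducibly.

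Let $E_{il}$ be the matrix units of the basis $e_i$. Each line $\mathcal PE_{il}$ is stable under $\hbar\nabla_1$ and under conjugation by $T_1$. The two multipliers have constant terms
$$
u_1^{(i)}-u_1^{(l)}\qquad\text{and}\qquad u_1^{(i)}/u_1^{(l)},
$$
and these do not change when $E_{il}$ is rescaled. Two distinct nonzero elements of a field are determined by their difference and their ratio. By Lemma 4.3(4), the off-diagonal lines are therefore pairwise nonisomorphic as modules over these two operators. None of them is isomorphic to a diagonal line.

It follows that $\mathfrak a\otimes\mathcal P$ is spanned by diagonal matrices and some of the $E_{il}$. By irreducibility, the corresponding directed graph on $\{1,\dots,N\}$ is strongly connected. Taking brackets along paths gives every $E_{il}$ with $i\ne l$. This proves (1).

For (2), the isomonodromic directions form a subspace of $\overline{\mathbb C(\beta)}^{\,d}$. It is Galois stable, and so defined over $\mathbb C(\beta)$. Conjugating by the $T_j$ shows that it is stable under the shifts. A rational function with periods $\mathbb Z^d$ is constant, so the subspace is defined over $\mathbb C$.

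Let $X\in\mathbb C^d$ belong to it, and let $g_1,\dots,g_N$ be the diagonal entries of the matrix of $\nabla_X$ in the basis $e_i$. Since $[\nabla_X,\nabla_j]$ is scalar,
$$\hbar\,\partial_X(\lambda_{ji}-\lambda_{jl})=\theta_j(g_i-g_l).$$
Let $g\in\overline K$ be the coefficient of $\hbar^0$ in $g_i-g_l$. Then $\partial_X(u_j^{(i)}-u_j^{(l)})=\theta_jg$ for all $j$. By (4.1),
$$
d_xg=-\sum_{p=1}^dX_p\,d_x\log\big(t_p^{(i)}/t_p^{(l)}\big).
$$
On a smooth projective model over $\overline{\mathbb C(\beta)}$, the right side has at most simple poles. A pole of $g$ would give the left side a pole of higher order. Thus $d_xg=0$.

Consequently, all conjugates of $\partial_Xu_j$ agree. By Lemma 4.3(3),
$$f_j:=\partial_Xu_j=\tfrac1N\,\partial_X\operatorname{Tr}_{E/K}(u_j)\in\mathbb C(x).$$
For $w\in\ker_{\mathbb Z}A$, differentiating $u^w=x^w$ gives
$$\sum_jw_jf_jx_j^{-1}t^{-a_j}=0.$$
The monomials $t^{-a_j}$ are distinct, so $w_jf_j=0$ for every $j$. Each column of $A$ occurs in some relation, so $f=0$. Hence $X=\partial_X(Au)=Af=0$.

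For (3), let $\Xi$ be as in Definition 3.1, written in the basis $\theta_j$. Let $\Xi_0\subseteq\overline K^n$ be the limit of $\Xi\otimes_\iota\mathcal P$ at $\hbar=0$. It has the same dimension as $\Xi$. Each $\xi^0\in\Xi_0$ is the value of some $\xi\in\Xi\otimes\mathcal P$ that is regular at $\hbar=0$.

For each pair $(i,l)$, some endomorphism killed by $\nabla_\xi$ has a nonzero $(i,l)$-entry $g$. Then
$$\xi(g)/g=-\sum_j\xi_j(\lambda_{ji}-\lambda_{jl}).$$
By (5.1), the sum $\sum_j\xi^0_ju_j^{(i)}$ is independent of $i$. Thus $\xi^0$ gives a linear relation among $1,u_1,\dots,u_n$ in $E\otimes\overline K$. Lemma 4.3(2) yields $\dim\Xi_0\le d$. ∎

## 6. Superpositions of hypergeometric functions

Combining the two parts gives our main result.

**Theorem 6.1.** *Let $A$ satisfy Convention 4.1, and let $\varphi\in\mathcal O$ be a nonzero $A$-hypergeometric function.*

1. *The function $\varphi$ is not a superposition of functions of at most $n-1$ variables and $d$-small functions.*
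2. *If the $x$-coordinates of $y_0$ are nonzero, then $\varphi$ is a superposition of elementary functions and one function of $n$ variables.*

*Proof.* By Proposition 4.4 and Theorem 5.1, we may apply Theorem 3.2. If $\varphi\in\mathcal S_k$, then $k\ge n+d-s(V_A)\ge n$. This proves (1).

For (2), let the columns of $B$ be a basis of $\ker_{\mathbb Z}A$. Let $\kappa(\beta)\in\mathbb C^n$ be linear in $\beta$, with $A\kappa(\beta)=\beta$. By (0.1), the function $x^{-\kappa(\beta)}\varphi$ is killed by the $d$ vector fields $\sum_ja_{ij}\theta_j$. As in [GKZ], it follows that
$$\varphi=x^{\kappa(\beta)}\,\psi(x^B,\beta),$$
where $\psi$ has $(n-d)+d=n$ variables. ∎

We translate this into classical notation. Let $L$ be a $d\times m$ integer matrix with $m\geq 1$ and rows $L_1,\dots,L_d$. For $l\in\mathbb Z$, write $(\alpha)_l=\Gamma(\alpha+l)/\Gamma(\alpha)$. The associated *Horn series* is
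$$
F_L(\alpha;z)=\sum_{k\in\mathbb N^m}(\alpha_1)_{L_1k}\cdots(\alpha_d)_{L_dk}\,\frac{z^k}{k!}.
$$
Denominator parameters are included through the identity $(1-c)_{-l}=(-1)^l/(c)_l$.

**Corollary 6.2.** *Suppose that the bipartite graph of nonzero entries of $L$ is connected, and that the columns of $L$ are distinct from each other and from the standard basis vectors. Then $F_L$, as a function of its $m+d$ variables, is not a superposition of functions of fewer variables and $d$-small functions. This holds for the formal series and for every germ of its analytic continuation.*

*Proof.* The matrix $A=(L\mid I_d)$ satisfies Convention 4.1, with $n=m+d$. For $c\in\mathbb Z^d$, set
$$
\varphi_c=\sum_{k\in\mathbb N^m}\frac{x_1^{k_1}\cdots x_m^{k_m}}{k!}\prod_{i=1}^d(-1)^{L_ik+c_i}(\alpha_i)_{L_ik+c_i}\,x_{m+i}^{-\alpha_i-L_ik-c_i}.
$$
Then $\partial_{x_j}\varphi_c=\varphi_{c+a_j}$ for all $j$, and every term of $\varphi_0$ has $A$-degree $-\alpha$. So $\varphi_0$ satisfies (0.1) with $\beta=-\alpha$, as do its analytic continuations.

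The function $\varphi_0$ is obtained from $F_L$ by substituting signed Laurent monomials for $z$ and multiplying by $\prod_ix_{m+i}^{-\alpha_i}$. These operations preserve $k$-superpositions, so Theorem 6.1(1) applies. ∎

**Example 6.3.** Corollary 6.2 gives the following exact values, where arguments and parameters both count as variables.

| Function | Variables needed |
|---|---|
| Bessel $J_a(z)$ | $2$ |
| Kummer ${}_1F_1$ | $3$ |
| Gauss ${}_2F_1$ | $4$ |
| ${}_pF_q$, with $q\ge1$ and $p\le q+1$ | $p+q+1$ |
| Appell $F_1$, $F_4$ | $6$ |
| Appell $F_2$, $F_3$ | $7$ |
| Lauricella $F_C$, $F_D$ in $m$ arguments | $2m+2$ |
| Lauricella $F_A$, $F_B$ in $m$ arguments | $3m+1$ |

The first row uses the identity ${}_0F_1(;a+1;-z^2/4)=\Gamma(a+1)(z/2)^{-a}J_a(z)$.

**Remark 6.4.** The hypotheses of Theorem 6.1 are needed. If $a_1=a_2$, then $\varphi$ depends on $x_1$ and $x_2$ only through their sum. If $A$ is block diagonal, then products of solutions for the blocks are solutions for $A$. Finally, "$d$-small" cannot be replaced by "$(d+1)$-small", since $\varphi$ itself is $(d+1)$-small.

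Algebraic functions are among our building blocks, so the theorem says nothing about the algebraic form of Hilbert's problem, which concerns resolvent degree.
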